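\documentstyle[preprint,aps]{revtex}

\draft

\begin{document}

\title{Subband shifts in two-band $\delta$-doped semiconductors:
exact signs and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We determine, without perturbation theory, the direction in which the
coupling of host bands shifts each subband of a $\delta$-doped layer.
For an arbitrary electrostatic well in a host of gap $E_g$, the two-band
and one-band binding energies of the ground subband obey
$B_0<B_0^S<E_g\arcsin^2\sqrt{B_0/E_g}$, and both bounds are optimal.
Thus the ground subband is always raised, and not depressed as reported
earlier for Si $\delta$-doped GaAs.  In contrast, every excited subband
is depressed in any symmetric well compatible with the Poisson equation
for a donor sheet.  We also show that the $N_D^{2/3}$ law for the
binding energy is never exact in the two-band model, and we bound the
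true exponent on both sides.  The signs of the shifts persist, throughout
the upper half of the gap, when the split-off band is included.

\end{abstract}

\narrowtext

\section{Introduction}

A sheet of donors of areal density $N_D$ binds electrons in a series of
two-dimensional subbands \cite{Schubert}.  At high doping the depth of
the well is a sizable fraction of the gap, so the coupling between
conduction and valence bands must be considered.  Dom\'{\i}nguez-Adame
\cite{DA} solved the corresponding Dirac-type equation for an exponential
model of the well.  From the numerical roots of the quantization
condition he concluded that the binding energy of the ground subband is
proportional to $N_D^{2/3}$, and that it exceeds the one-band value.  He
attributed this depression of the level to the growth of the effective
mass with energy.

The mass, however, is enhanced only in the classically allowed region.
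It is reduced in the tails of the envelope function, and the two effects
compete.  For rectangular heterostructure wells, the calculations of
Nelson, Miller and Kleinman \cite{Nelson} gave a raised lowest subband
and lowered higher ones (see also Refs.~\onlinecite{Ekenberg} and
\onlinecite{Leavitt}).  The one-dimensional Dirac equation has also been
studied further in the exponential well \cite{Villalba}, and in weak
wells of arbitrary shape by perturbation theory \cite{Amore}.  The
nonperturbative inequalities that we know of either compare two Dirac
problems with different potentials \cite{Hall} or bound the Dirac levels
by norms of the potential \cite{DGPV}.  They do not decide on which side
of the one-band level a two-band level lies.

Here we settle this question for all the subbands of a symmetric
$\delta$-doped layer.  We prove that the ground subband is raised in
every electrostatic well, and we find the optimal bound on its shift.
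This reverses the conclusion of Ref.~\onlinecite{DA}.  We then replace
the power law by two-sided bounds on the doping exponent.  Finally we
prove that all the excited subbands are depressed.  This last property
fails for general wells, and we derive it from the concavity that
electrostatics imposes on a $\delta$-doping potential.  Since no solvable
form of the well is needed, the results cover the exponential,
Thomas-Fermi \cite{Ioriatti} and Hartree potentials at once.

\section{Model}

By a {\em well\/} we mean a bounded, piecewise continuous potential
$V(z)\le0$ which is negative on some interval and vanishes as
$|z|\to\infty$.  We call it a {\em $\delta$-doping well\/} if it is also
continuous, even, and concave for $z>0$.  Concavity is just the Poisson
equation: away from the donor sheet there are only negative charges, so
$d^2V/dz^2\le0$.  An example is the parametrization used in
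Ref.~\onlinecite{DA},
\begin{equation}
V(z)=-g\,e^{-|z|/\alpha},\qquad g\propto N_D^{2/3},\qquad
\alpha\propto N_D^{-1/3}.
\label{potential}
\end{equation}

At zero in-plane momentum the two envelope functions satisfy
\begin{equation}
\left[\begin{array}{cc} E_g/2+V & -i\hbar v\,d/dz\\
-i\hbar v\,d/dz & -E_g/2+V\end{array}\right]
\left(\begin{array}{c} f_c\\ f_v\end{array}\right)
=E\left(\begin{array}{c} f_c\\ f_v\end{array}\right).
\label{Dirac}
\end{equation}
The band-edge mass is $m^*=E_g/2v^2$ and the binding energy is
$B=E_g/2-E$.  We set
\[
x=E_gz/\hbar v,\qquad U=-V/E_g,\qquad b=B/E_g,\qquad T(x)=U(x)-b,
\]
and write $f_c=f$, $f_v=ih$.  The gap corresponds to $0<b<1$, where
$1+T\ge1-b>0$.  With primes denoting $d/dx$, Eq.~(\ref{Dirac}) becomes
\begin{equation}
f'=-(1+T)h,\qquad h'=Tf.
\label{system}
\end{equation}
The one-band model with the same mass and potential is
\begin{equation}
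-\psi''=T\psi.
\label{one}
\end{equation}
We denote by $B_n^S=E_gb_n^S$ the binding energy of its bound state with
$n$ nodes.

To label the two-band levels we eliminate $h$, as in the min-max theory
of Dirac operators \cite{DES}.  This gives a Sturm-Liouville operator
with quadratic form
\begin{equation}
q_b[f]=\int\left(\frac{f'^2}{1+T}-Tf^2\right)dx
\label{form}
\end{equation}
and essential spectrum $[b,\infty)$.  Its min-max values $\lambda_n(b)$,
$n=0,1,\ldots$, are continuous and strictly increasing in $b$.  The $n$th
subband lies at the zero $b_n=B_n/E_g$ of $\lambda_n(b)$, and the
corresponding $f$ has $n$ nodes.  If $\lambda_n<0$ throughout the gap,
the level has reached the valence band and we put $b_n=1$.  If
$\lambda_n>0$ throughout, it is unbound and we put $b_n=0$.

Three consequences of this variational description will be used.  Each
$b_n$ is nondecreasing in $U$.  Since any attractive potential binds in
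one dimension, $b_0>0$.  Finally, $b_n>b$ whenever $q_b$ is negative on
each of $n+1$ functions supported in nonoverlapping intervals.

We shall compare the two models through the standard Pr\"ufer and Riccati
variables, $f=R\cos\theta$, $h=R\sin\theta$ and $u=-\psi'/\psi$.
Equations (\ref{system}) and (\ref{one}) give
\begin{equation}
\theta'=T+\sin^2\theta,\qquad (R^2)'=-R^2\sin2\theta,\qquad u'=T+u^2.
\label{phase}
\end{equation}
Let $\theta_b=\arcsin\sqrt b$.  The coefficients in (\ref{system}) and
(\ref{one}) tend to constants.  Hence a solution that is square
integrable at $\pm\infty$ decays exponentially there, with
$\theta\to\pm\theta_b$ (modulo $\pi$) or $u\to\pm\sqrt b$, respectively.
Notice that, in these variables, the coupling of the bands merely
replaces $u^2$ by $\sin^2\theta$.

\section{Results and discussion}

{\em Ground subband.}  Our first result is that, for every well whose
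ground subband lies in the gap,
\begin{equation}
B_0<B_0^S<E_g\arcsin^2\sqrt{B_0/E_g}.
\label{ground}
\end{equation}

To prove it, take $b=b_0$.  Since $f$ has no nodes, $\theta$ stays in
$(-\pi/2,\pi/2)$ and runs from $-\theta_b$ to $\theta_b$.  Because
$U\ge0$, we have $\theta'>0$ wherever $|\theta|>\theta_b$.  A phase above
$\theta_b$ could therefore not tend to $\theta_b$ at $+\infty$, and a
phase below $-\theta_b$ could not have come from $-\theta_b$.  Thus
$|\theta|\le\theta_b$.

The function $\chi=\exp(-\int_0^x\theta\,dx')$ is positive and decays
exponentially.  By (\ref{phase}) it satisfies
\[
-\chi''-U\chi=-\left(b_0+\theta^2-\sin^2\theta\right)\chi.
\]
Multiplying by the positive one-band ground state $\psi_0$ and
integrating by parts, we obtain the exact shift
\begin{equation}
b_0^S-b_0=\frac{\int(\theta^2-\sin^2\theta)\,\chi\psi_0\,dx}
{\int\chi\psi_0\,dx}.
\label{shift}
\end{equation}
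Now $\theta^2-\sin^2\theta$ increases strictly with $|\theta|$, and
$\theta$ takes every value in $(-\theta_b,\theta_b)$.  The right-hand
side thus lies strictly between $0$ and $\theta_b^2-b_0$, which proves
(\ref{ground}).

It follows that, for any $0<b<1$,
\begin{equation}
q_b[f]\le0\ \mbox{for some}\ f\ne0\quad\Longrightarrow\quad b<b_0^S.
\label{implication}
\end{equation}
Indeed, one may multiply $U$ by a factor in $(0,1]$ so that
$\lambda_0(b)=0$, and then apply (\ref{ground}).  In particular, the
ground subband does lie in the gap whenever $B_0^S<E_g$.

Neither bound in (\ref{ground}) can be improved at any value of $B_0$,
even among exponential wells.  Fix $b$, let $U=U_0e^{-|x|/a}$, and for
each $a$ choose $U_0$ so that $b_0=b$.  As $a\to\infty$ we must have
$U_0\to b$, since otherwise a wide trial function would make $q_b$
negative.  As $b<b_0^S<U_0$, we get $b_0^S\to b$.  For the opposite
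limit, $|\theta|\le\theta_b$ gives $\theta'\le U$, so
$2\theta_b\le\int U\,dx=2U_0a$.  (This is the $L^1$ bound of
Ref.~\onlinecite{DGPV}.)  The one-band trial function $e^{-\theta_b|x|}$
then yields
\[
b_0^S\ge\frac{2\theta_b^2}{1+2\theta_ba}-\theta_b^2,
\]
so that $b_0^S\to\theta_b^2$ as $a\to0$.

{\em Dependence on doping.}  Consider any family of wells of the form
$V=N_D^{2/3}W(N_D^{1/3}z)$, such as (\ref{potential}).  Rescaling $z$
shows that $B_0^S=CN_D^{2/3}$ exactly, with $C$ independent of $N_D$.
For the two-band level, as long as it lies in the gap, we find instead
\begin{equation}
\frac23\,\theta_b\cot\theta_b<\frac{d\ln B_0}{d\ln N_D}<\frac23,
\qquad \sin^2\theta_b=\frac{B_0}{E_g}.
\label{exponent}
\end{equation}

To see this, multiply $N_D$ by $s^{3/2}$, write $b=s\beta$ and rescale
$x$.  Up to a positive factor, the form (\ref{form}) becomes
\[
\int\left[\frac{f'^2}{1+s(U-\beta)}-(U-\beta)f^2\right]dx.
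\]
Its zero eigenvalue is simple and isolated.  The Hellmann-Feynman theorem
therefore gives, at $s=1$,
\begin{equation}
\frac{d\beta}{ds}=\frac{\int Th^2\,dx}{\int R^2\,dx}.
\label{HF}
\end{equation}
We insert $T=\theta'-\sin^2\theta$, write
$\theta'\sin^2\theta=(\theta/2-\frac14\sin2\theta)'$, and integrate by
parts using (\ref{phase}).  The result is
\[
\int Th^2\,dx=-\int R^2\,G(\theta)\,dx,\qquad
G(\theta)=\sin^2\theta-\theta\sin\theta\cos\theta.
\]
Hence $d\ln B_0/d\ln N_D=\frac23(1-\langle G\rangle/b_0)$, where the
average has weight $R^2$.  The even function $G$ vanishes at zero, and
$dG/d\theta=\frac12\sin2\theta-\theta\cos2\theta>0$ on $(0,\pi/2)$.  Thus
$0<\langle G\rangle<G(\theta_b)=b_0(1-\theta_b\cot\theta_b)$, which is
(\ref{exponent}).  Together with (\ref{ground}), this shows that
$B_0/N_D^{2/3}$ decreases strictly from its low-density limit $C$.

For Si $\delta$-doped GaAs, Ref.~\onlinecite{DA} quotes power-law
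prefactors of $11.184\,$meV for two bands and $11.179\,$meV for one band.
By (\ref{ground}), this ordering is impossible at any doping.  The
binding energies considered there are below $70\,$meV, and
$E_g=1.42\,$eV.  In this range (\ref{ground}) shows that the ground
subband rises by less than $1.2\,$meV, and (\ref{exponent}) places the
exponent between $0.655$ and $2/3$.  This explains why a pure power law
fitted the data.

The ordering of the ground subbands also survives if each model is given
its own Thomas-Fermi potential.  For a neutral layer and $x>0$, the
one-band and two-band densities of states lead to
\[
U_1''=\Lambda U_1^{3/2},\qquad U_2''=\Lambda[U_2(1+U_2)]^{3/2}.
\]
The constant $\Lambda>0$ is the same in both equations, and so is the
slope at $x=0^+$, which is fixed by $N_D$.  At a positive maximum of
$U_2-U_1$ on $[0,\infty)$, the first derivative would vanish and the
second would be positive, which is impossible.  Therefore $U_2\le U_1$,
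and $b_0[U_2]<b_0^S[U_2]\le b_0^S[U_1]$.

{\em Excited subbands.}  We now prove that, for every $\delta$-doping
well,
\begin{equation}
B_n>B_n^S\qquad\mbox{for all $n\ge1$ with $0<B_n^S<E_g$}.
\label{excited}
\end{equation}

Take $b=b_n^S$ and let $\psi$ be the one-band eigenfunction.  By parity
its outermost nodes are $x_1\le0$ and $-x_1$.  On $x<0$ the function $T$
is convex and nondecreasing, and $T'$ will denote its right derivative.
The main task is to build a function supported in $(-\infty,x_1]$ on
which $q_b$ is negative.  We first extract a scale $\kappa$ from $\psi$.
We then bound, in terms of $\kappa$, the energy gained next to the node
and the energy lost in the tail.

Let $p=u'=T+u^2$ on $x<x_1$.  Differentiation shows that
\begin{equation}
p\,\psi^2=T\psi^2+\psi'^2=\int_{-\infty}^xT'\psi^2\,dx'\ge0.
\label{p}
\end{equation}
Thus $u$ is nondecreasing, and it runs from $-\sqrt b$ to $+\infty$.  Let
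$x_*$ be its first zero, and normalize $\psi(x_*)=1$.  For $x<x_*$ put
$A=-u$, so that $0<A\le\sqrt b<1$.  Since $A$ is nonincreasing,
$\int_{-\infty}^x\psi^2dx'\le\psi^2/2A$.  Since $T'$ is nondecreasing,
(\ref{p}) then gives $2Ap\le T'$.  We define
\[
\kappa^3=\max_{x\le x_*}2Ap.
\]
The function $2Ap$ vanishes at $-\infty$ and at $x_*$, but not
identically.  Its maximum is therefore positive and is attained at some
$\bar x<x_*$.  By convexity, $T'\ge\kappa^3$ on $[\bar x,0)$.

Next let $P(A)=\kappa(\sqrt{A^2+\kappa^2}-A)$.  This function obeys
$P(2A+P/\kappa)=\kappa^3$ and $-dP/dA\le P/\kappa$.  Using $p'=T'-2Ap$
and $A'=-p$, we find on $[\bar x,x_*]$ that
\[
(p-P)'\ge\kappa^3-p\,(2A+P/\kappa)=-\frac{\kappa^3}{P}\,(p-P).
\]
At $\bar x$ we have $p=\kappa^3/2A>P$, so $p>P$ up to $x_*$.  There
$p=T$ and $P=\kappa^2$.  We have shown that
\begin{equation}
T\ge\kappa^2,\qquad T'\ge\kappa^3\qquad(x_*\le x<x_1).
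\label{inner}
\end{equation}
In the tail we use the variable $Y=-\ln\psi^2$.  It satisfies $Y'=-2A$,
and runs from $0$ at $x_*$ to $\infty$ at $x=-\infty$.  Since
$d(A^3)/dY=\frac32Ap\le\frac34\kappa^3$,
\begin{equation}
A^3\le\min\left(b^{3/2},\,{\textstyle\frac34}\kappa^3Y\right)
\qquad(x\le x_*).
\label{outer}
\end{equation}

The gain next to the node is
\[
I=\int_{x_*}^{x_1}\frac{T}{1+T}\,\psi'^2\,dx.
\]
On this interval $\psi$ decreases from $1$ to $0$, so we may write
$\psi=\cos\varphi$ and regard $T$ as an increasing function of
$\varphi\in[0,\pi/2]$.  Equation (\ref{one}) gives
\begin{equation}
\psi'^2=\int_0^\varphi T(t)\sin2t\,dt\le T\sin^2\varphi.
\label{slope}
\end{equation}
Hence $\varphi'\le\sqrt T$, and (\ref{inner}) implies
$(T^{3/2})'\ge\frac32\kappa^3\varphi'$.  On integration,
\[
T\ge\kappa^2\tau(\varphi),\qquad
\tau(\varphi)=\left(1+{\textstyle\frac32}\varphi\right)^{2/3}
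<{\textstyle\frac94}.
\]
By concavity, $\tau(t)\ge1+[\tau(\varphi)-1]\,t/\varphi$ for
$0\le t\le\varphi$.  Moreover
$\int_0^\varphi t\sin2t\,dt\ge\frac12\varphi\sin^2\varphi$, this being
equivalent to $\tan\varphi\ge\varphi$.  The equality in (\ref{slope}) now
gives
\[
\psi'^2\ge\kappa^2\,\frac{1+\tau}{2}\,\sin^2\varphi
\ge\frac{13}{18}\,\kappa^2\tau\sin^2\varphi.
\]
Since $\psi'^2dx=|\psi'|\sin\varphi\,d\varphi$, we arrive at
\begin{equation}
I\ge\sqrt{\frac{13}{18}}\;\frac{\kappa^3}{1+\frac94\kappa^2}
\int_0^{\pi/2}\left(1+{\textstyle\frac32}\varphi\right)\sin^2\varphi\,
d\varphi>\frac{1.77\,\kappa^3}{1+\frac94\kappa^2}.
\label{gain}
\end{equation}
Here the integral equals $\pi/4+3\pi^2/32+3/8=2.0856\ldots$

To bound the loss, let $(f,h)$ be the solution of (\ref{system}), at the
same $b$, that decays at $-\infty$, with $\theta(-\infty)=-\theta_b$.  In
analogy with (\ref{p}),
\[
R^2\theta'=Tf^2+(1+T)h^2=\int_{-\infty}^xT'R^2\,dx'\ge0.
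\]
On $x\le x_*$ define $\zeta=u-\sin\theta$ and $\eta=u-\theta$.  From
(\ref{phase}),
\begin{equation}
\zeta'=(1-\cos\theta)\,\theta'+(u+\sin\theta)\,\zeta,\qquad
\eta'=(u+\sin\theta)\,\zeta.
\label{lag}
\end{equation}
The source term in the first equation is nonnegative.  At $-\infty$ we
have $\zeta\to0$ and $u+\sin\theta\to-2\sqrt b$.  Integration from
$-\infty$ therefore gives $\zeta\ge0$, that is, $\sin\theta\le-A\le0$.
Consequently $-\theta_b\le\theta\le0$ and $f>0$ up to $x_*$.  The second
equation gives $\eta'\le-2A\zeta\le0$, whence
\begin{equation}
\frac{d\eta}{dY}\ge\zeta,\qquad
0\le\zeta\le\eta\le\theta_b-\sin\theta_b<\mu\equiv\frac\pi2-1.
\label{eta}
\end{equation}

We claim that
\begin{equation}
\zeta=\sin(A+\eta)-A\ge\frac{\eta-\mu A^3}{3\mu}.
\label{chord}
\end{equation}
For $\eta\le\mu A^3$ this follows from $\zeta\ge0$.  For
$\mu A^3\le\eta\le\mu$ the sine is concave in $\eta$, so it is enough to
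check the two ends.  At $\eta=\mu A^3$ the claim reads
$\arcsin A\le A+\mu A^3$.  This holds because the arcsine series has
positive coefficients and there is equality at $A=1$.  At $\eta=\mu$ we
have
\[
\cos(1-A)-A\ge\frac{1-A^2}{2}\ge\frac{1-A^3}{3},
\]
as required.

Combining (\ref{eta}) and (\ref{chord}) gives
$d(\eta e^{-Y/3\mu})/dY\ge-\frac13A^3e^{-Y/3\mu}$.  We integrate over
$Y=3\mu t$ and use (\ref{outer}).  For $\eta_*=\eta(x_*)=-\theta(x_*)$
this yields
\begin{equation}
\eta_*\le\mu\int_0^\infty\min\left(1,\,{\textstyle\frac94}\mu\kappa^3t
\right)e^{-t}\,dt.
\label{loss}
\end{equation}
Such integrals are estimated, for $c_1,c_2>0$, by
\begin{equation}
\int_0^\infty\min(c_1,c_2t)\,e^{-t}\,dt=c_2\left(1-e^{-c_1/c_2}\right)
\le\frac32\left(\frac1{c_1}+\frac1{c_2}\right)^{-1}.
\label{mean}
\end{equation}
To verify this with $y=c_1/c_2$, use $1-e^{-y}\le y/(1+y/2)$ for $y\le2$
and $1-e^{-y}\le1$ for $y\ge2$.

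We can now choose the trial function.  Let $F=f/f(x_*)$ for $x\le x_*$,
let $F=\psi$ on $[x_*,x_1]$, and let $F=0$ for $x\ge x_1$.  This function
is continuous.  By (\ref{system}) the tail contributes
$-h(x_*)/f(x_*)=\tan\eta_*$ to $q_b$, and by (\ref{one}) the second piece
contributes $-I$.  Thus
\[
q_b[F]=\tan\eta_*-I.
\]
This is negative if $\eta_*=0$.  Otherwise put $w=1/\kappa$.  The
function $1/\eta-\cot\eta$ is increasing and is smaller than $0.1946$ at
$\eta=\mu$.  Hence (\ref{loss}) and (\ref{mean}) give
\[
\cot\eta_*\ge\frac{2}{3\mu}+\frac{8w^3}{27\mu^2}-0.1946
>0.973+0.909\,w^3,
\]
while (\ref{gain}) gives
\begin{equation}
1/I<0.565\,w^3+1.272\,w.
\label{invgain}
\end{equation}
The difference of the two bounds is $0.973+0.344\,w^3-1.272\,w$.  Its
minimum over $w>0$ is at $w^2=1.272/1.032$ and exceeds $0.03$.  Therefore
$q_b[F]<0$ for every $\kappa$.

The mirror image of $F$ provides a second trial function, supported in
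$[-x_1,\infty)$.  On $[x_1,-x_1]$ we have $T\ge T(x_1)>0$.  The
restriction of $\psi$ to any of its $n-1$ bounded nodal intervals
therefore has $q_b=-\int T\psi'^2/(1+T)\,dx<0$.  Altogether we have $n+1$
functions with negative $q_b$ on nonoverlapping intervals.  Hence
$b_n>b$, and (\ref{excited}) is proved.

Inequalities (\ref{ground}) and (\ref{excited}) together show that the
coupling of the bands reduces every intersubband energy measured from the
ground subband.  For levels in the gap,
\begin{equation}
B_0-B_n<B_0^S-B_n^S\qquad(n\ge1).
\label{spacing}
\end{equation}

Concavity cannot be dropped from (\ref{excited}).  By the argument
leading to (\ref{HF}), applied at $s=0$, the first-order change of a
binding energy has the sign of $\int T\psi'^2dx$.  Take the first excited
state of a square well of half-width $L$, with $\psi=\sin kx$ inside and
decay constant $K=-k\cot kL$ outside.  The integral is then
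$k^2(k^2L-K)$.  It is negative for a deep well, since $k<\pi/L$ while $K$
is large.  That excited level is thus raised when the gap is wide enough.
The pattern found in Ref.~\onlinecite{Nelson} holds for all
$\delta$-doping wells, but not for all symmetric single wells.

{\em Split-off band.}  In the three-band Kane model with spin-orbit
splitting $\Delta\ge0$, at zero in-plane momentum and without remote
bands, the inverse mass is proportional to $2/(1+T)+1/(1+\Delta/E_g+T)$
\cite{Bastard}.  We keep the band-edge mass fixed and put
$\gamma=E_g/(E_g+\Delta)$.  The factor $1/(1+T)$ in (\ref{form}) is then
replaced by
\[
\frac1M=\frac1{2+\gamma}\left(\frac2{1+T}+\frac\gamma{1+\gamma T}
\right),
\]
and the levels are labeled as before.  We show that $B_0<B_0^S$ still
holds for every well with its ground subband in the gap, and that
(\ref{excited}) still holds for every $\delta$-doping well provided
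$B_n^S\le E_g/2$.

Let $\bar\gamma=(2+\gamma^2)/(2+\gamma)$, so that
$0.898<2\sqrt6-4\le\bar\gamma\le1$.  Jensen's inequality gives
$1/M\ge1/(1+\bar\gamma T)$.  The three-band form is thus bounded below by
the two-band form of a host with the same mass and gap $E_g/\bar\gamma$.
Applying (\ref{implication}) to that host proves the first statement.

For the second, take $b=b_n^S\le1/2$.  Where $T\ge0$ we have
$1-1/M\ge\bar\gamma T/(1+T)$, so the bounded nodal intervals again give
negative values of the form.  In the tail, where $T<0$, we have
$1/M-1\le2|T|\le2A^2$ by (\ref{p}).  On the restriction of $\psi$ to
$x\le x_1$, the form is therefore at most $J-\bar\gamma I$, with
\[
J=2\int_{-\infty}^{x_*}A^4\psi^2\,dx=\int_0^\infty A^3e^{-Y}\,dY.
\]
Equations (\ref{outer}) and (\ref{mean}) give $1/J>1.88+0.88\,w^3$, and
(\ref{invgain}) gives $1/(\bar\gamma I)<0.63\,w^3+1.42\,w$.  Since
$1.88+0.25\,w^3-1.42\,w>0.5$ for all $w>0$, we conclude that
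$J<\bar\gamma I$.  The same count of trial functions completes the proof.

\section{Concluding remarks}

We have found the sign of the nonparabolic shift of every subband of a
symmetric $\delta$-doped layer in the two-band model, across the whole
gap.  The ground subband moves up and all the others move down, so that
a parabolic calculation overestimates every subband spacing measured from
the ground subband.  The rise of the ground subband is common to all
electrostatic wells.  Its optimal upper bound depends only on the binding
energy and the gap, and is close to $B_0^2/3E_g$ for shallow levels.  It
thus provides an error bar for one-band calculations that requires no
knowledge of the potential profile.  For self-similar wells, the doping
exponent is strictly smaller than $2/3$ and obeys (\ref{exponent}).

Except for the Thomas-Fermi comparison, our inequalities refer to the
same potential in both models.  They do not include the change that
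nonparabolicity induces in a fully self-consistent Hartree potential.
With the split-off band included, we have proved the depression of the
excited subbands only in the upper half of the gap, which amply covers
the range of Si $\delta$-doped GaAs considered above.

\begin{references}

\bibitem{Schubert} E. F. Schubert, J. Vac. Sci. Technol. A {\bf 8}, 2980
(1990).

\bibitem{DA} F. Dom\'{\i}nguez-Adame, Phys. Lett. A {\bf 211}, 247
(1996); arXiv:cond-mat/9512127.

\bibitem{Nelson} D. F. Nelson, R. C. Miller, and D. A. Kleinman, Phys.
Rev. B {\bf 35}, 7770 (1987).

\bibitem{Ekenberg} U. Ekenberg, Phys. Rev. B {\bf 40}, 7714 (1989).

\bibitem{Leavitt} R. P. Leavitt, Phys. Rev. B {\bf 44}, 11270 (1991).

\bibitem{Villalba} V. M. Villalba and W. Greiner, Phys. Rev. A {\bf 67},
052707 (2003); arXiv:hep-th/0305041.

\bibitem{Amore} P. Amore, F. M. Fern\'andez, and E. Jimenez,
arXiv:1801.10034.

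\bibitem{Hall} R. L. Hall, Phys. Rev. Lett. {\bf 83}, 468 (1999);
{\bf 101}, 090401 (2008); R. L. Hall and P. Zorin, arXiv:1506.00486.

\bibitem{DGPV} J. Dolbeault, D. Gontier, F. Pizzichillo, and H. Van Den
Bosch, arXiv:2210.03091.

\bibitem{Ioriatti} L. Ioriatti, Phys. Rev. B {\bf 41}, 8340 (1990).

\bibitem{DES} J. Dolbeault, M. J. Esteban, and E. S\'er\'e, J. Funct.
Anal. {\bf 174}, 208 (2000).

\bibitem{Bastard} G. Bastard, {\em Wave Mechanics Applied to
Semiconductor Heterostructures\/} (Les \'Editions de Physique, Les Ulis,
1988).

\end{references}

\end{document}
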